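\documentclass[fontsize=12pt,a4paper,headings=normal,
twoside=false,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\LARGE{A short proof of stability and instability\\
for the large, rapid oscillations\\
of time-delayed Duffing oscillators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The delayed Duffing oscillator
$$x''(t)+ax(t)+bx(t-T)+x^3(t)=0$$
has an unbounded sequence of periodic solutions $x_n$ with minimal periods $2T/n$.
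Fiedler, L\'opez Nieto, Rand, Sah, Schneider, and de Wolff proved that, for large $n$, the solution $x_n$ is linearly unstable if $(-1)^nb>0$, and linearly stable if
$$0<(-1)^{n+1}b\,T^2<\tfrac32\pi^2.$$
We give a short proof of their theorem.
One explicit change of variables and one integration by parts show that the time-$2T$ map of the linearization converges, in norm, to that of the constant coefficient equation
$$\varphi''(t)=\tfrac13(-1)^nb\,\big(\varphi(t)-\varphi(t-T)\big).$$
The critical characteristic roots of this equation can be located in a few lines.
No rescaling, Wronski matrices, analytic expansions, or homotopies enter the proof.
As a supplement, we show that the constant $\tfrac32\pi^2$ is sharp.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction and main result}\label{sec1}

The \emph{delayed Duffing oscillator} is the equation
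\begin{equation}
x''+ax+bx(t-T)+x^3=0
\label{eq:dde}
\end{equation}
with real coefficients $a,b$ and delay $T>0$.
Functions without an argument are evaluated at $t$.
For $n\in\mathbb N$ we put
\begin{equation}
\kappa:=(-1)^nb,\qquad \alpha:=a+\kappa,
\label{eq:kappa}
\end{equation}
and compare \eqref{eq:dde} with the ordinary Duffing oscillator and its conserved energy,
\begin{equation}
x''+\alpha x+x^3=0,\qquad H=\tfrac12(x')^2+\tfrac12\alpha x^2+\tfrac14x^4 .
\label{eq:ode}
\end{equation}
Every solution of \eqref{eq:ode} with $H>0$ is periodic, and changes sign under a shift by half its minimal period $p$.
In terms of the \emph{amplitude} $A=\max|x|$, separation of variables and the substitution $x=A\sin\theta$ give
\begin{equation}
p=4\int_0^{\pi/2}\big(\alpha+\tfrac12A^2(1+\sin^2\theta)\big)^{-1/2}\,d\theta .
\label{eq:period}
\end{equation}
As $H$ runs from $0$ to $\infty$, this period falls strictly to zero.
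It starts from $2\pi/\sqrt\alpha$ if $\alpha>0$, and from $\infty$ otherwise.
Whenever $n^2\pi^2>\alpha T^2$, there is therefore exactly one orbit $x_n$ of \eqref{eq:ode} with
\begin{equation}
H>0\qquad\text{and}\qquad p=2T/n .
\label{eq:xn}
\end{equation}
It satisfies
\begin{equation}
x_n(t-T)=(-1)^nx_n(t),
\label{eq:odd}
\end{equation}
and hence also solves \eqref{eq:dde}.
In the language of control, \eqref{eq:dde} is the oscillator \eqref{eq:ode} driven by the feedback $\kappa\,(x-(-1)^nx(t-T))$ of Pyragas type, which vanishes on $x_n$; see \cite{Pyr92,NaUe98}.

An infinity of stable limit cycles for \eqref{eq:dde} was predicted by Wahi and Chatterjee \cite{WaCh04}, on the basis of formal averaging.
Davidow, Shayak, and Rand \cite{DSR17} added further formal and numerical evidence.
The rigorous result, theorem \ref{thm:main} below, is due to Fiedler, L\'opez Nieto, Rand, Sah, Schneider, and de Wolff \cite{F20}.
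The companion paper \cite{SFSR21} refers to \cite{F20} for the proof, and we know of no other.
\emph{Our aim is to prove the same theorem by a shorter and more direct route.}

The approach of \cite{F20} derives a characteristic equation for each $n$, from an ordinary differential equation with a complex parameter, and then expands it for large $n$.
For the general theory of such characteristic equations see \cite{SiSz11,deW22}.
We pass to the limit in the linearized delay equation itself, before any eigenvalue is considered.
This is an instance of averaging over fast oscillations with the delay kept fixed, a method developed in \cite{HVL90,LeWe99}.
The one estimate of this kind which we need is proved in section \ref{sec3}.

Stability is understood in the sense of \emph{Floquet theory} \cite{HVL93,DGVW95}.
The linearization of \eqref{eq:dde} along $x=x_n$ is
\begin{equation}
y''+(a+3x^2)y+b\,y(t-T)=0 .
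\label{eq:lin}
\end{equation}
We read it as a system for $(y,y')$ on the complexified phase space $\X:=C^0([-T,0],\mathbb C^2)$, and denote its time-$p$ map by $\Pi$.
The \emph{Floquet multipliers} of $x_n$ are the nonzero eigenvalues $\mu$ of $\Pi$.
The solution $y=x'$ supplies the \emph{trivial multiplier} $\mu=1$.
As in \cite{F20}, we call $x_n$ \emph{linearly stable} if the trivial multiplier is algebraically simple and all others satisfy $|\mu|<1$.
We call $x_n$ \emph{linearly unstable} if $|\mu|>1$ for some multiplier.

\begin{thm}[{\cite[theorem 1.1]{F20}}]\label{thm:main}
Let $a\in\mathbb R$, $b\neq0$, and $T>0$.
There exists $n_0$ such that, for every $n\geq n_0$ with
\begin{equation}
(-1)^{n+1}b\,T^2<\tfrac32\pi^2,
\label{eq:cond}
\end{equation}
the solution $x_n$ of \eqref{eq:dde} is
\begin{align}
\text{linearly stable}\quad&\Longleftrightarrow\quad(-1)^nb<0,\label{eq:stable}\\
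\text{linearly unstable}\quad&\Longleftrightarrow\quad(-1)^nb>0.\label{eq:unstable}
\end{align}
\end{thm}

Throughout, eigenvalues are counted with algebraic multiplicity, and zeros of analytic functions with their order.
Our method also yields the following count, which shows that the constant in \eqref{eq:cond} cannot be increased.

\begin{cor}\label{cor:count}
Fix $a\in\mathbb R$, $b\neq0$, $T>0$, and the parity of $n$.
Suppose that $-\kappa T^2\neq\frac32k^2\pi^2$ for all odd $k$.
For large $n$, the number of Floquet multipliers of $x_n$ with $|\mu|>1$ is then equal to $1$ if $\kappa>0$.
If $\kappa<0$, it is equal to
\begin{equation}
2\cdot\#\big\{\,k\geq1\ \text{odd}\ \big|\ \tfrac32k^2\pi^2<-\kappa T^2\,\big\}.
\label{eq:count}
\end{equation}
\end{cor}

The count for $\kappa>0$ is already in \cite{F20}.
The values $\frac32k^2\pi^2$ were also found there, and were predicted to mark successive losses of stability.

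The paper proceeds as follows.
Section \ref{sec2} transforms \eqref{eq:lin} into a system whose coefficients stay bounded as $n\to\infty$.
Section \ref{sec3} passes to the limit, and section \ref{sec4} locates the characteristic roots of the limit system.
Section \ref{sec5} deduces the theorem and the corollary.
We quote two textbook facts of spectral theory, stated as (A) in section \ref{sec4} and (B) in section \ref{sec5}; no result of \cite{F20} is assumed.
Section \ref{sec6} contains an example and compares the two proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Phase and energy}\label{sec2}

Even and odd $n$ can be treated separately.
From now on we fix the parity, so that $\kappa\neq0$ and $\alpha$ are constants, and we write $x=x_n$.
All $O$-terms refer to $n\to\infty$ and are uniform in $t$.

We replace $(y,y')$ by
\begin{equation}
\varphi:=2x'y-xy',\qquad \psi:=x'y'-x''y .
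\label{eq:coord}
\end{equation}
Here $\psi$ is the linearization of the energy $H$, and $\varphi$ measures a shift of phase.
By \eqref{eq:ode}, the determinant of the substitution is
\begin{equation}
D:=2(x')^2-xx''=4H-\alpha x^2=A^4+O(A^2).
\label{eq:D}
\end{equation}
Formula \eqref{eq:period} gives $2T/n\geq2\pi(\alpha+A^2)^{-1/2}$, and hence $1/A=O(1/n)$.
For large $n$ we thus have $D>0$.
The substitution is then invertible, with
\begin{equation}
y=(x'\varphi+x\psi)/D .
\label{eq:inverse}
\end{equation}
Conservation of energy gives $x=O(A)$ and $x'=O(A^2)$.
Consequently
\begin{equation}
q:=\frac{(x')^2}{D}=O(1),\qquad
r:=\frac{xx'}{D}=O(1/n),\qquad
s:=\frac{x^2}{D}=O(1/n^2).
\label{eq:qrs}
\end{equation}
We abbreviate $\Delta u(t):=u(t)-u(t-T)$.

\begin{prop}\label{prop:system}
The substitution \eqref{eq:coord} transforms \eqref{eq:lin} into
\begin{equation}
\begin{aligned}
\varphi'&=\psi-r\,(\kappa\Delta\varphi+2\alpha\varphi)-s\,(\kappa\Delta\psi+2\alpha\psi),\\
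\psi'&=\kappa q\,\Delta\varphi+\kappa r\,\Delta\psi .
\end{aligned}
\label{eq:system}
\end{equation}
The coefficients satisfy
\begin{equation}
3q=1+r'-2\alpha r^2 .
\label{eq:virial}
\end{equation}
\end{prop}

\begin{proof}
Put $f:=y''+(\alpha+3x^2)y$.
From $x''=-\alpha x-x^3$ and $x'''=-(\alpha+3x^2)x'$ we get
\begin{equation}
\begin{aligned}
\varphi'&=\psi+3x''y-xy''=\psi-x\,(f+2\alpha y),\\
\psi'&=x'y''-x'''y=x'f .
\end{aligned}
\label{eq:derivs}
\end{equation}
By \eqref{eq:odd}, a time shift by $T$ multiplies $x$ and $x'$ by $(-1)^n$ and preserves $D$.
Hence \eqref{eq:lin} and \eqref{eq:inverse} yield
\begin{equation}
f=\kappa\,\big(y-(-1)^ny(t-T)\big)=\kappa\,(x'\Delta\varphi+x\Delta\psi)/D .
\label{eq:f}
\end{equation}
Inserting \eqref{eq:inverse} and \eqref{eq:f} into \eqref{eq:derivs} gives \eqref{eq:system}.
Finally, \eqref{eq:D} shows that $(xx')'=3(x')^2-D$ and $D'=-2\alpha xx'$.
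The quotient rule gives $r'=3q-1+2\alpha r^2$.
\end{proof}

Let $U_n$ be the solution operator of \eqref{eq:system} on $\X$, from time $0$ to time $2T=np$.
The substitution \eqref{eq:coord} acts pointwise on histories, as an isomorphism of $\X$, and its coefficients have period $2T$.
Therefore $U_n$ \emph{is conjugate to} $\Pi^n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Averaging}\label{sec3}

By \eqref{eq:qrs} and \eqref{eq:virial}, the coefficients $r,s$ tend to zero, and the mean value of $q$ tends to $\frac13$.
We therefore compare $U_n$ with the time-$2T$ map $U_*$ of the \emph{limit system}
\begin{equation}
\varphi'=\psi,\qquad\psi'=\tfrac13\kappa\,\Delta\varphi .
\label{eq:limit}
\end{equation}
The comparison takes place in the Banach space
\begin{equation}
\Y:=C^1([-T,0],\mathbb C)\times C^0([-T,0],\mathbb C)\subset\X
\label{eq:Y}
\end{equation}
with norm $\|\varphi\|_\infty+\|\varphi'\|_\infty+\|\psi\|_\infty$.

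This change of space does not affect the multipliers.
Indeed, solutions of \eqref{eq:system} and \eqref{eq:limit} are $C^1$ for $t\geq0$ and $C^2$ for $t\geq T$.
So each of $U_n,U_*$ maps $\X$ boundedly into $C^2([-T,0],\mathbb C^2)$, and restricts to a compact operator on $\Y$.
Generalized eigenvectors for nonzero eigenvalues lie in the range of the operator, and hence in $\Y$.
The nonzero eigenvalues and their multiplicities are therefore the same on $\X$ and on $\Y$.

\begin{prop}\label{prop:average}
In the operator norm of $\Y$, we have $\|U_n-U_*\|=O(1/n)$.
\end{prop}

\begin{proof}
Let $(\varphi,\psi)$ solve \eqref{eq:system} for $0\leq t\leq2T$, with initial history in the unit ball of $\Y$.
All estimates will be uniform over that ball.

The coefficients of \eqref{eq:system} are $O(1)$.
Gronwall's inequality for $\max_{[-T,t]}(|\varphi|+|\psi|)$ therefore gives $\varphi,\psi=O(1)$.
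Also $\varphi'=O(1)$, by \eqref{eq:system} for $t>0$ and by our choice of norm for $t<0$.
Thus $\Delta\varphi$ is continuous and piecewise $C^1$ on $[0,2T]$, and both $\Delta\varphi$ and $(\Delta\varphi)'$ are $O(1)$.

By \eqref{eq:qrs} and \eqref{eq:virial}, the system \eqref{eq:system} now reads
\begin{equation}
\varphi'=\psi+O(1/n),\qquad
\psi'=\tfrac13\kappa\,\Delta\varphi+\tfrac13\kappa\,r'\Delta\varphi+O(1/n).
\label{eq:approx}
\end{equation}
The term with $r'$ has a small integral:
\begin{equation}
\int_0^tr'\,\Delta\varphi=\Big[r\,\Delta\varphi\Big]_0^t-\int_0^tr\,(\Delta\varphi)'=O(1/n).
\label{eq:parts}
\end{equation}
Subtract from $(\varphi,\psi)$ the solution of \eqref{eq:limit} with the same initial history.
The difference $(u,v)$ vanishes on $[-T,0]$.
On $[0,2T]$ it satisfies
\begin{equation}
u'=v+O(1/n),\qquad v(t)=\tfrac13\kappa\int_0^t\Delta u+O(1/n).
\label{eq:diff}
\end{equation}
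Hence $M(t):=\max_{[-T,t]}(|u|+|v|)$ obeys $M(t)\leq O(1/n)+(1+|\kappa|)\int_0^tM$.
Gronwall's inequality gives $u,v=O(1/n)$, and then \eqref{eq:diff} gives $u'=O(1/n)$.
On $[T,2T]$, these three bounds are the assertion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Limiting characteristic equation}\label{sec4}

The limit system has constant coefficients.
Its spectrum is described by the following standard fact; see \cite[chapter 7]{HVL93} or \cite[chapter IV]{DGVW95}.

\begin{itemize}
\item[(A)] \emph{Let $B_0,B_1$ be constant $2\times2$ matrices, and let $\nu\neq0$.
The multiplicity of $\nu$ as an eigenvalue of the time-$2T$ map of $w'=B_0w+B_1w(t-T)$ on $\X$ equals the number of zeros $\lambda$ of $\det(\lambda-B_0-e^{-\lambda T}B_1)$ with $e^{2\lambda T}=\nu$.}
\end{itemize}

For \eqref{eq:limit}, the determinant is $\lambda^2-\frac13\kappa(1-e^{-\lambda T})$.
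Put $z=\lambda T$.
The nonzero eigenvalues of $U_*$ are then the numbers $e^{2z}$, where $z$ runs through the zeros of
\begin{equation}
\chi(z):=z^2+c\,(1-e^{-z}),\qquad c:=-\tfrac13\kappa T^2\neq0 .
\label{eq:chi}
\end{equation}
In any half-plane $\re z\geq\delta$ the zeros satisfy
\begin{equation}
|z|^2\leq|c|\,(1+e^{-\delta}),
\label{eq:bound}
\end{equation}
so there are only finitely many of them.
Condition \eqref{eq:cond} reads $c<\frac12\pi^2$.

\begin{prop}\label{prop:roots}
The zero $z=0$ of $\chi$ is simple.
If $c<0$, then $\chi$ has a positive real zero.
If $0<c<\frac12\pi^2$, then every zero $z\neq0$ has $\re z<0$.
\end{prop}

\begin{proof}
The first two claims follow from $\chi(0)=0$, $\chi'(0)=c$, and $\chi(+\infty)=+\infty$.
Now let $0<c<\frac12\pi^2$, and let $z=\xi+i\omega$ be a zero with $\xi\geq0$.
By \eqref{eq:bound} we have $\omega^2\leq2c<\pi^2$.
But
\begin{equation}
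\im\chi(z)=2\xi\omega+c\,e^{-\xi}\sin\omega
\label{eq:imag}
\end{equation}
is positive for $0<\omega<\pi$, and negative for $-\pi<\omega<0$.
Hence $\omega=0$.
Since $\chi(\xi)>0$ for $\xi>0$, this leaves only $z=0$.
\end{proof}

The stability chart of linear delayed oscillators like \eqref{eq:limit} is classical \cite{HsBh66}.
Up to a rescaling of $z$, the equation $\chi=0$ also appears in the proof of \cite[proposition 5.2]{F20}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of main results}\label{sec5}

To return from $U_*$ to $U_n$, we use continuity of eigenvalues under norm convergence; see \cite[chapter IV, \S3]{Kato}.

\begin{itemize}
\item[(B)] \emph{Let $K_n\to K$ in norm, for compact operators on a complex Banach space.
Suppose that $K$ has no eigenvalue of modulus $\rho>0$.
For large $n$, the operators $K_n$ and $K$ then have the same number of eigenvalues of modulus greater than $\rho$.}
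\end{itemize}

Indeed, the resolvents converge uniformly on the circle of radius $\rho$.
The spectral projections for its exterior therefore converge in norm, and eventually have the rank of their limit.

\begin{thm}\label{thm:limit}
Let $\delta\in\mathbb R$, and suppose that $\chi$ has no zero with $\re z=\delta$.
For all large $n$ of the chosen parity, the number of Floquet multipliers of $x_n$ with $|\mu|^n>e^{2\delta}$ equals the number of zeros of $\chi$ with $\re z>\delta$.
\end{thm}

\begin{proof}
The generalized eigenspace of $\Pi^n$ at $\nu\neq0$ is the direct sum of those of $\Pi$ at the $n$-th roots of $\nu$.
Since $\Pi^n$ is conjugate to $U_n$, the first number counts the eigenvalues of $U_n$ of modulus greater than $e^{2\delta}$.
By (A), the second number counts those of $U_*$.
The counts agree for large $n$, by proposition \ref{prop:average} and (B) on the space $\Y$.
\end{proof}

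\begin{proof}[Proof of theorem \ref{thm:main}]
Let $\kappa>0$, so that $c<0$.
By proposition \ref{prop:roots}, $\chi$ has a positive zero.
Theorem \ref{thm:limit}, with a small $\delta>0$, provides a multiplier $|\mu|>1$ for all large $n$.
Thus $x_n$ is linearly unstable.

Let $\kappa<0$ and assume \eqref{eq:cond}, so that $0<c<\frac12\pi^2$.
By proposition \ref{prop:roots} and \eqref{eq:bound}, there is $\delta<0$ such that the simple zero $z=0$ is the only zero with $\re z\geq\delta$.
By theorem \ref{thm:limit}, exactly one multiplier, counted with algebraic multiplicity, satisfies $|\mu|^n>e^{2\delta}$ when $n$ is large.
Since $e^{2\delta}<1$, it is the trivial multiplier.
So $\mu=1$ is algebraically simple, all other multipliers satisfy $|\mu|<1$, and $x_n$ is linearly stable.

The two cases are exhaustive, and stability excludes instability.
Taking $n_0$ large enough for both parities proves \eqref{eq:stable} and \eqref{eq:unstable}.
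\end{proof}

\begin{proof}[Proof of corollary \ref{cor:count}]
Let $m(c)$ be the number of zeros of $\chi$ with $\re z>0$.
For $c\neq0$, the zero at the origin is simple.
By \eqref{eq:bound} and Rouch\'e's theorem, $m$ is therefore locally constant near any $c\neq0$ for which there is no zero $i\omega\neq0$ on the imaginary axis.
By \eqref{eq:imag} and \eqref{eq:chi}, such zeros occur precisely for $\omega=\pm k\pi$ and $c=\frac12k^2\pi^2$, with odd $k\geq1$.
There $\partial_z\chi=2i\omega-c\neq0$ and $\partial_c\chi=2$, so that
\begin{equation}
\re\frac{dz}{dc}=\re\frac{2}{c-2i\omega}>0 .
\end{equation}
Hence $m$ increases by $2$ as $c$ increases through each of these values.
Since $m=0$ for $0<c<\frac12\pi^2$, the number $m(c)$ is given by \eqref{eq:count} for $c>0$.

For small $c<0$, all zeros with $\re z\geq0$ lie in the unit disk, by \eqref{eq:bound}.
In that disk $\chi$ has exactly two zeros, like $z^2$.
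One is the origin and the other is positive.
Hence $m(c)=1$ for all $c<0$.

Now apply theorem \ref{thm:limit} at $\pm\delta$, for a small $\delta>0$.
There are $m(c)$ multipliers with $|\mu|^n>e^{2\delta}$, and $m(c)+1$ with $|\mu|^n>e^{-2\delta}$.
The additional one is the trivial multiplier.
So exactly $m(c)$ multipliers satisfy $|\mu|>1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Example and comparison}\label{sec6}

Take $a=0$ and $b=1$, the case simulated in \cite[section 6]{F20}.
By theorem \ref{thm:limit}, the growth rates $p^{-1}\log|\mu|$ converge to the numbers $\re z/T$, for the zeros $z$ of $\chi$.
For small $c$, the leading nontrivial zero is $z=-c+O(c^2)$.
This gives the limiting rate $\frac13(-1)^nT+O(T^3)$, in agreement with the slopes $\pm0.1$ reported there for $T=0.3$.
For $\frac32\pi^2<T^2<\frac{27}{2}\pi^2$ and large odd $n$, corollary \ref{cor:count} gives exactly two unstable multipliers.
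This is consistent with the oscillatory instability of $x_{33}$ observed there at $T=\sqrt{3/2}\,\pi+0.1$.

Two ingredients of section \ref{sec2} have counterparts in \cite{F20}.
The variables $\varphi/D$ and $\psi/D$ are the coordinates of $(y,y')$ in the frame $(x',x'')$, $(x,2x')$.
These vectors generate the time shift and the scaling of the cubic oscillator, the two symmetries behind the Wronski matrices of \cite[proposition 3.1]{F20}.
Identity \eqref{eq:virial} is a pointwise form of the virial theorem, whose integrated form is used in \cite[section 2]{F20}.

The saving comes from the order of the steps.
In \cite{F20}, the equation $\chi=0$ is reached through a rescaling to large delay, half-period multipliers, explicit Wronski matrices, and a two-parameter expansion of their trace.
Stability then follows from the implicit function theorem for small $T$, and from a homotopy in $T$.
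Here propositions \ref{prop:system} and \ref{prop:average} replace the first group of steps, and the sign of \eqref{eq:imag} replaces the second.
Because the operators themselves converge, algebraic simplicity of the trivial multiplier needs no separate argument.
The analytic expansion of \cite[theorem 5.1]{F20} is not needed for theorem \ref{thm:main}, and we do not recover it.
Nor do we address the torus bifurcation conjectured there.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{DGVW95}

\bibitem[DSR17]{DSR17}
M.~Davidow, B.~Shayak, and R.H.~Rand.
Analysis of a remarkable singularity in a nonlinear DDE.
\emph{Nonlinear Dynamics} \textbf{90} (2017), 317--323. arXiv:1701.00201.

\bibitem[deW22]{deW22}
B.~de Wolff.
Characteristic matrix functions for delay differential equations with symmetry.
arXiv:2201.12190 (2022).

\bibitem[DGVW95]{DGVW95}
O.~Diekmann, S.A.~van Gils, S.M.~Verduyn Lunel, and H.-O.~Walther.
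\emph{Delay Equations: Functional-, Complex-, and Nonlinear Analysis.}
Springer, New York, 1995.

\bibitem[Fie\&al20]{F20}
B.~Fiedler, A.~L\'opez Nieto, R.H.~Rand, S.M.~Sah, I.~Schneider, and B.~de Wolff.
Coexistence of infinitely many large, stable, rapidly oscillating periodic solutions in time-delayed Duffing oscillators.
\emph{J. Differential Equations} \textbf{268} (2020), 5969--5995.
Numbering refers to arXiv:1906.06602.

\bibitem[HVL90]{HVL90}
J.K.~Hale and S.M.~Verduyn Lunel.
Averaging in infinite dimensions.
\emph{J. Integral Equations Appl.} \textbf{2} (1990), 463--494.

\bibitem[HVL93]{HVL93}
J.K.~Hale and S.M.~Verduyn Lunel.
\emph{Introduction to Functional Differential Equations.}
Springer, New York, 1993.

\bibitem[HsBh66]{HsBh66}
C.S.~Hsu and S.J.~Bhatt.
Stability charts for second-order dynamical systems with time lag.
\emph{J. Appl. Mech.} \textbf{33} (1966), 119--124.

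\bibitem[Kato76]{Kato}
T.~Kato.
\emph{Perturbation Theory for Linear Operators.}
Second edition, Springer, Berlin, 1976.

\bibitem[LeWe99]{LeWe99}
B.~Lehman and S.P.~Weibel.
Fundamental theorems of averaging for functional differential equations.
\emph{J. Differential Equations} \textbf{152} (1999), 160--190.

\bibitem[NaUe98]{NaUe98}
H.~Nakajima and Y.~Ueda.
Half-period delayed feedback control for dynamical systems with symmetries.
\emph{Phys. Rev. E} \textbf{58} (1998), 1757--1763.

\bibitem[Pyr92]{Pyr92}
K.~Pyragas.
Continuous control of chaos by self-controlling feedback.
\emph{Phys. Lett. A} \textbf{170} (1992), 421--428.

\bibitem[SFSR21]{SFSR21}
S.M.~Sah, B.~Fiedler, B.~Shayak, and R.H.~Rand.
Unbounded sequences of stable limit cycles in the delayed Duffing equation: an exact analysis.
\emph{Nonlinear Dynamics} \textbf{103} (2021), 503--515. arXiv:1908.06533.

\bibitem[SiSz11]{SiSz11}
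J.~Sieber and R.~Szalai.
Characteristic matrices for linear periodic delay differential equations.
\emph{SIAM J. Appl. Dyn. Syst.} \textbf{10} (2011), 129--147. arXiv:1005.4522.

\bibitem[WaCh04]{WaCh04}
P.~Wahi and A.~Chatterjee.
Averaging oscillations with small fractional damping and delayed terms.
\emph{Nonlinear Dynamics} \textbf{38} (2004), 3--22.

\end{thebibliography}

\end{document}
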